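# Standard modules and tensor powers of the Clifford group: decomposition beyond the stable range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decompose the representation $U\mapsto U^{\otimes r}\otimes\bar U^{\otimes s}$ of the $n$-qudit Clifford group into irreducibles, for every prime local dimension and all $n,r,s$. The constituents are labelled by irreducible representations of a tower of finite orthogonal groups. We show that a label occurs exactly when one explicit Gram matrix is positive semidefinite, and we express this condition through character values on reflections. We then determine every multiplicity space, as a truncated induced module, and the dimension of every constituent. The method treats qubits, and the case in which the orthogonal group is not reductive, on the same footing as all other cases.

## 1 Introduction

Schur–Weyl duality decomposes $(\mathbb C^N)^{\otimes t}$ under the unitary group for every $N$ and $t$. When $N$ is small some partitions drop out, and a simple rule says which. The Clifford group of $n$ qudits of prime dimension $p$ acts on the same space, with $N=p^n$. Its tensor powers govern the moments of random stabiliser states and of random Clifford circuits, so one would like an equally complete description of them.

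Much is known about the commutant. Gross, Nezami and Walter [6] gave a basis for $n\ge t-1$, indexed by certain self-dual codes; the corresponding invariant theory goes back to Nebe, Rains and Sloane [13]. Bittel, Eisert, Leone, Mele and Oliviero [2] found a basis and the dimension for all $n$ and $t$. The spectral decomposition of the associated Weingarten calculus is obtained in [18].

Less is known about irreducible constituents. The fourth power for qubits is treated in [17]. Montealegre-Mora and Gross [11, 12], extending the eta correspondence of Gurevich and Howe [7], decomposed the tensor powers in the *stable range* $t\le n$, and described certain sectors outside it. When $t>n$ two new things happen. Some constituents disappear, and the multiplicities of others drop, because the code spaces carrying them become linearly dependent.

One part of the unstable problem is already solved. If $p$ is odd and $p\nmid r-s$, the Heisenberg group can be split off. What remains is the oscillator representation of a reductive dual pair in odd characteristic. This has been decomposed, in terms of Lusztig's parametrisation, by Pan [14] and Kriz [8]; see also [1, 10]. Those results do not cover qubits. Nor do they cover $p\mid r-s$, where the orthogonal group is in general not reductive. The latter case includes every balanced power $U^{\otimes k}\otimes\bar U^{\otimes k}$.

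We have two aims.

1. To decide, for all $p,n,r,s$, which constituents occur.
2. To determine their multiplicity spaces and their dimensions.

The answer is controlled by one integer $\nu(\tau)$, the *level*, attached to each irreducible representation $\tau$ of each orthogonal group in the tower. The constituent labelled by $\tau$ occurs if and only if $n\ge\nu(\tau)$. Suppose that $\tau$ lies $a$ steps below the top of the tower. Its multiplicity space is then obtained by inducing $\tau$ to the top and keeping the constituents of level at most $n+a$. For $p$ odd and $p\nmid r-s$ this is another form of a known decomposition. In the remaining cases it is, as far as we know, new outside the stable range.

Our method comes from the theory of diagram algebras [3, 5]. We induce a standard module from each layer of a tower and study its Gram form. The use of positivity to cut down a tower is familiar from the work of Wenzl [16]. What is needed in addition is a way to compare $n$ qudits with $n+1$. No classification of characters is used.

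Section 2 sets up the orthogonal groups and defines the level. Section 3 constructs the standard modules and factorises their Gram operators. Section 4 compares consecutive values of $n$ and proves the occurrence criterion, Theorem 4.2.1. The decomposition and the dimension formula are Theorems 5.1.1 and 5.1.3, and are followed by examples. The appendix proves the spanning statement for intertwiners that we use.

### 1.1 Preliminary definitions

Fix a prime $p$, and put $\mathbb F=\mathbb F_p$ and $\zeta=e^{2\pi i/p}$.

A *space* is a finite dimensional $\mathbb F$-vector space $W$ together with a vector $c\in W$ and a function $q:W\to\mathbb C^\times$ such that
$$q(kx)=q(x)^{k^2}\quad(k\in\mathbb Z),\qquad q(x+y)=q(x)q(y)\zeta^{\beta(x,y)},$$
where $\beta$ is a nondegenerate symmetric bilinear form. For $p=2$ we also require $\beta(x,c)=\beta(x,x)$. It follows that $q(x)^2=\zeta^{\beta(x,x)}$, and that $q(x)$ is a power of $\zeta$ whenever $x\perp c$.

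An *isometry* is a linear bijection preserving $q$ and $c$. We write $O(W)$ for the isometry group. Spaces have orthogonal direct sums, and $\bar W$ denotes $W$ with $q$ conjugated. The *hyperbolic plane* $\mathbb H$ is $\mathbb F^2$ with $q(a,b)=\zeta^{ab}$ and $c=0$.

A subspace $X\subseteq W$ is *null* if $q|_X=1$ and $X\perp c$. Then $X\subseteq X^\perp$, and the *reduction*
$$W_X=X^\perp/X$$
is again a space. Null subspaces of $W_X$ correspond to null subspaces of $W$ containing $X$.

Let $H_n(W)$ be the space of complex functions on $W^n$, with its standard inner product. On it we have the following unitary operators, for $1\le i\le n$ and $g\in GL_n(\mathbb F)$:
$$(\mathsf F_if)(x)=|W|^{-1/2}\sum_{z\in W}\zeta^{\beta(x_i,z)}f(x_1,\dots,x_{i-1},z,x_{i+1},\dots,x_n),$$
$$(\mathsf Q_if)(x)=q(x_i)f(x),\qquad(\mathsf Z_if)(x)=\zeta^{\beta(x_i,c)}f(x),\qquad(\mathsf M_gf)(x)=f(xg).$$
Let $\Gamma_n$ be the free group on these symbols. It acts on every $H_n(W)$ and commutes with all isometries. Note that $\mathsf X_i=\mathsf F_i\mathsf Z_i\mathsf F_i^{-1}$ translates the $i$-th argument by $c$.

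**Example.** Let $W^{1,0}=\mathbb F$ with $c=1$. Put $q(x)=\zeta^{x^2/2}$ for odd $p$, and $q(0)=1$, $q(1)=i$ for $p=2$. The operators above are then the usual generators of the Clifford group, up to scalars. Let $W^{r,s}$ be the sum of $r$ copies of $W^{1,0}$ and $s$ copies of its conjugate. Then $H_n(W^{r,s})$ is the representation $U^{\otimes r}\otimes\bar U^{\otimes s}$, and $O(W^{r,s})$ is the stochastic orthogonal group of [6, 12].

Our problem is therefore to decompose $H_n(W)$ under $\Gamma_n\times O(W)$. We do this for every space $W$.

### 1.2 Summary of notations

| Symbol | Meaning | Section |
|---|---|---|
| $N$ | $p^n$ | 1 |
| $W_X$ | reduction by a null subspace | 1.1 |
| $\Delta_a$, $F=\Delta_1$ | induction functors | 2.2 |
| $\mathsf x$, $\lambda(\tau,\sigma)$ | opposition operator and its eigenvalues | 2.2 |
| $\nu(\tau)$ | level | 2.2 |
| $\iota_X$ | code embedding | 3.1 |
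| $K_n(W)$, $\eta_n(\tau)$ | primitive vectors and their $\tau$-part | 3.1 |
| $J_y$, $G_a$ | standard map and Gram operator | 3.2 |

## 2 Orthogonal group preliminaries

### 2.1 Null lines

For a null line $\ell=\langle e\rangle$ in $W$, let $U_\ell$ be the group of isometries which stabilise $\ell$ and act trivially on $W_\ell$.

**Lemma 2.1.1.**

(i) The group $O(W_\ell)$ lifts to a subgroup of $O(W)$ fixing $e$.

(ii) If $\ell\ne\langle c\rangle$, then $W\cong W_\ell\oplus\mathbb H$ with $\ell$ an axis of $\mathbb H$, and $U_\ell$ is transitive on $\ell\setminus\{0\}$.

(iii) For each $w\in\langle e,c\rangle^\perp$ there is $E_w\in U_\ell$ with $E_wx=x+\beta(x,w)e$ for all $x\in e^\perp$.

*Proof:* Choose $e'$ with $\beta(e,e')=1$. The plane $\langle e,e'\rangle$ is nondegenerate, and its orthogonal complement maps bijectively onto $W_\ell$, preserving $q$.

If $\ell\ne\langle c\rangle$ we may take $e'\perp c$, and after adding a multiple of $e$ we have $q(e')=1$. The plane is then $\mathbb H$, and $c$ lies in its complement. If $\ell=\langle c\rangle$, then $c$ lies in the plane. In both cases, extension by the identity on the plane proves (i). The maps $e\mapsto ke$, $e'\mapsto k^{-1}e'$ prove (ii).

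For (iii), write $q(w)=\zeta^\mu$ and set
$$E_wx=x+\beta(x,w)e-\beta(x,e)w-\mu\beta(x,e)e .$$
If $y=E_wx-x$, then $q(y)=\zeta^{\mu\beta(x,e)^2}$ and $\beta(x,y)=-\mu\beta(x,e)^2$. So $E_w$ preserves $q$. It fixes $e$ and $c$. □

Two null lines $\ell,\ell'$ are *opposite* if they are not orthogonal. In that case $(\ell+\ell')^\perp$ maps isometrically onto both reductions. This gives an isometry $\varphi_{\ell\ell'}:W_{\ell'}\to W_\ell$.

### 2.2 Families and the opposition operator

A *family* $M$ assigns a finite dimensional Hilbert space $M(W)$ to each space $W$, and a unitary map to each isometry, functorially. An irreducible family is an irreducible representation $\tau$ of a single group $O(V)$, extended by zero to spaces not isometric to $V$. Every family is a direct sum of irreducible ones.

Define
$$(\Delta_aM)(W)=\bigoplus_{X\text{ null},\ \dim X=a}M(W_X),\qquad F=\Delta_1 .$$
For irreducible $\tau$ we call $\Delta_a\tau$ a *standard module*. It is obtained from $\tau$ by inflation to stabilisers of null subspaces, followed by induction.

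The space $(F^aM)(W)$ is the corresponding sum over complete flags in null subspaces of dimension $a$. We regard $\Delta_aM$ as the subfamily of $F^aM$ consisting of elements that depend only on the largest subspace of the flag.

The *opposition operator* on $FM$ is
$$(\mathsf xf)_\ell=\sum_{\ell'\text{ opposite }\ell}\varphi_{\ell\ell'}f_{\ell'} .$$
It is self-adjoint, commutes with isometries, and is natural in $M$. Operators of this kind generate the categorical actions on finite classical groups in [4].

If $w\perp c$ and $q(w)=\zeta^\mu\ne1$, then
$$s_w(x)=x-\mu^{-1}\beta(x,w)w$$
is an involution in $O(W)$. It depends only on $\langle w\rangle$, which we call a *reflecting line*. The sum of the $s_w$ over all reflecting lines is central in $\mathbb CO(W)$. Write $\omega(\sigma)$ for the scalar by which it acts on an irreducible $\sigma$.

Call $\tau\to\sigma$ an *edge* if $\sigma$ is a constituent of $F\tau$.

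**Proposition 2.2.1.** On the $\sigma$-isotypic component of $F\tau$, the operator $\mathsf x$ acts as the scalar
$$\lambda(\tau,\sigma)=\frac{\omega(\sigma)-p\,\omega(\tau)}{p-1}.$$

*Proof:* We compute $\sum_w(s_wf)_\ell=\sum_ws_wf_{s_w\ell}$.

If $w\perp\ell$, then $s_w$ fixes $\ell$ and induces a reflection of $W_\ell$. Each reflecting line of $W_\ell$ has $p$ lifts, so these terms contribute $p\,\omega(\tau)f_\ell$.

Otherwise $\ell'=s_w\ell$ is opposite to $\ell$ and $w\in\ell+\ell'$. Thus $s_w$ fixes $(\ell+\ell')^\perp$ pointwise and induces $\varphi_{\ell\ell'}$. Conversely, if $\ell'$ is opposite to $\ell$, then $\ell+\ell'$ is a hyperbolic plane orthogonal to $c$. Its other $p-1$ lines are reflecting, and each of their reflections exchanges $\ell$ and $\ell'$. These terms therefore contribute $(p-1)(\mathsf xf)_\ell$. □

**Definition 2.2.2.** The *level* $\nu(\tau)$ is the least integer $n\ge0$ such that $p^n+\lambda(\tau,\sigma)\ge0$ for every edge $\tau\to\sigma$.

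No null line is opposite to $\langle c\rangle$, so an edge arising from reduction by $\langle c\rangle$ has $\lambda=0$. By Lemma 2.1.1(ii), for $\tau\in\operatorname{Irr}O(V)$ we therefore have
$$\nu(\tau)=\min\big\{n\ge0:\ (p-1)p^n\ge p\,\omega(\tau)-\omega(\sigma)\ \text{ for all }\sigma\subseteq(F\tau)(V\oplus\mathbb H)\big\}.$$
The definition makes no reference to the Clifford group.

## 3 Code embeddings and standard modules

Throughout this section $n\ge0$ and $N=p^n$, unless stated otherwise.

### 3.1 Primitive vectors

For a null subspace $X$ define $\iota_X:H_n(W_X)\to H_n(W)$ by
$$(\iota_Xf)(x)=\begin{cases}f(x\bmod X)&x\in(X^\perp)^n,\\0&\text{otherwise.}\end{cases}$$
Its image is a tensor power of a CSS code. The adjoint $\iota_X^*$ sums over cosets of $X^n$ in $(X^\perp)^n$.

The map $\iota_X$ commutes with $\Gamma_n$. This is immediate for $\mathsf Q_i$, $\mathsf Z_i$ and $\mathsf M_g$. For $\mathsf F_i$, sum first over $X$ and use $|W|=|X|^2|W_X|$. Also $\iota_Y=\iota_X\iota_{Y/X}$ when $X\subseteq Y$.

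**Lemma 3.1.1.** Let $\ell$ be a null line and $X$ a null subspace.

(i) If $\ell\subseteq X$, then $\iota_\ell^*\iota_X=N\iota_{X/\ell}$.

(ii) If $\ell\not\subseteq X^\perp$, then $\iota_\ell^*\iota_X=\iota_{X^\ell}\varphi$. Here $X^\ell=((X\cap\ell^\perp)+\ell)/\ell$, and $\varphi:W_X\to(W_\ell)_{X^\ell}$ is the isometry induced by the identity on $X^\perp\cap\ell^\perp$.

(iii) If $\ell\subseteq X^\perp$ and $\ell\not\subseteq X$, then $\iota_\ell^*\iota_X=\iota_{(X+\ell)/\ell}\,\iota^*_{(X+\ell)/X}$.

*Proof:* All these maps are tensor powers, so we may take $n=1$. For $x\in\ell^\perp$ we must evaluate $\sum_{z\in\ell}(\iota_Xf)(x+z)$.

In case (i) all $p$ terms are equal. In case (ii) exactly one point of $x+\ell$ lies in $X^\perp$ if $x\perp X\cap\ell^\perp$, and none does otherwise. In case (iii) the sum vanishes unless $x\in X^\perp$, and is then a sum over a coset of $(X+\ell)/X$ in $W_X$. □

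The next statement is essentially due to Nebe, Rains and Sloane [13]; see also [6]. A proof in the present generality is given in the appendix.

**Proposition 3.1.2.** For $n\ge1$, the space $\operatorname{Hom}_{\Gamma_n}(H_n(W),H_n(W'))$ is spanned by the maps $\iota_{X'}\,g\,\iota_X^*$, where $X,X'$ are null and $g:W_X\to W'_{X'}$ is an isometry.

Call $f\in H_n(W)$ *primitive* if $\iota_\ell^*f=0$ for every null line $\ell$. The primitive vectors form a family $K_n$ with a commuting action of $\Gamma_n$. The orthogonal complement of $K_n(W)$ is the sum of the images of the $\iota_\ell$. Hence, by induction on $\dim W$,
$$H_n(W)=\sum_X\iota_XK_n(W_X).\tag{1}$$

For an irreducible family $\tau$ put
$$\eta_n(\tau)=\operatorname{Hom}(\tau,K_n).$$
This is a $\Gamma_n$-module. We say that $\tau$ *occurs at $n$* if $\eta_n(\tau)\ne0$.

**Proposition 3.1.3.** For $n\ge1$, the nonzero modules $\eta_n(\tau)$ are irreducible and pairwise non-isomorphic.

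*Proof:* A $\Gamma_n$-map $K_n(V)\to K_n(V')$ extends by zero to a map $H_n(V)\to H_n(V')$. Expand it by Proposition 3.1.2 and compress to the primitive subspaces. Every term with $X\ne0$ or $X'\ne0$ disappears. So $\operatorname{Hom}_{\Gamma_n}(K_n(V),K_n(V'))$ is spanned by isometries $V\to V'$.

Since $K_n(V)=\bigoplus_\tau\eta_n(\tau)\otimes\tau(V)$ is unitary, the claim follows from the double centraliser theorem. □

**Lemma 3.1.4.** If $\tau$ occurs at $n$, then it occurs at $n+1$. Every $\tau\in\operatorname{Irr}O(V)$ occurs at $\dim V$.

*Proof:* If $f$ is primitive, so is $f\otimes\delta_0$. If the entries of $x\in V^n$ span $V$, then $\delta_x$ is primitive, and its $O(V)$-orbit spans a regular representation. □

### 3.2 Factorisation of the Gram operator

Fix $0\ne y\in\eta_n(\tau)$. It is injective, since $\tau$ is irreducible. Define a map of families
$$J_y:\Delta_a\tau\to H_n,\qquad J_y(f)=\sum_X\iota_X\,y(f_X).$$
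For $a\ge1$ let $j:\Delta_a\tau\to F\Delta_{a-1}\tau$ be the map $(jf)_{\ell,Y}=f_{\tilde Y}$. Here $Y\subseteq W_\ell$ is null of dimension $a-1$, and $\tilde Y$ is its preimage in $W$.

**Lemma 3.2.1.** For $f\in(\Delta_a\tau)(W)$ and a null line $\ell$,
$$\iota_\ell^*J_y(f)=J_y\Big(\big((N+p^{1-a}\mathsf x)\,jf\big)_\ell\Big).$$

*Proof:* Apply Lemma 3.1.1 to each term of $J_y(f)$. Terms of type (iii) vanish, because $y$ takes primitive values. Thus $\iota_\ell^*J_y(f)=J_y(h)$, where
$$h_Y=Nf_{\tilde Y}+\sum_{X\not\subseteq\ell^\perp,\ X^\ell=Y}\varphi f_X .$$

On the other hand, $(\mathsf xjf)_{\ell,Y}$ is a sum over the lines $\ell'$ opposite to $\ell$. The term for $\ell'$ is $\varphi f_X$ with $X=\ell'\oplus(\tilde Y\cap\ell'^\perp)$, and this $X$ satisfies $X^\ell=Y$. The transport map is indeed $\varphi$, since both are induced by the identity on $X^\perp\cap\ell^\perp$.

A given $X$ with $X^\ell=Y$ arises from precisely the $p^{a-1}$ lines of $X$ that are not contained in $\ell^\perp$. So the sum in $h_Y$ equals $p^{1-a}(\mathsf xjf)_{\ell,Y}$. □

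On $F^a\tau$ let $\mathsf x_i$ be the opposition operator of the $i$-th copy of $F$, counted outwards from $\tau$. These operators commute, by naturality. They play the part of Jucys–Murphy elements. Define the *Gram operator*
$$G_a=\prod_{i=1}^a\big(N+p^{1-i}\mathsf x_i\big).$$

**Proposition 3.2.2.**

(i) For $f\in(\Delta_a\tau)(W)$ we have $J_y(f)=0$ if and only if $G_af=0$. In particular the kernel of $J_y$ does not depend on $y$.

(ii) If $\tau$ occurs at $n$, then $n\ge\nu(\tau)$.

*Proof:* (i) Let $X$ be null of dimension $a$, and choose a complete flag in $X$. Factor $\iota_X^*$ along this flag and apply Lemma 3.2.1 at each step. By naturality of $\mathsf x$, the vector $\iota_X^*J_y(f)$ is the image under $y$ of the component of $G_af$ at the chosen flag.

Now $J_y(f)$ lies in the sum of the images of these $\iota_X$. It is therefore zero exactly when all the $\iota_X^*$ kill it.

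(ii) Scale $y$ to be isometric. For $a=1$, Lemma 3.2.1 gives
$$\|J_yf\|^2=\langle f,(N+\mathsf x)f\rangle .$$
So $N+\mathsf x$ is positive semidefinite on $F\tau$. □

## 4 Passing between levels

The converse of Proposition 3.2.2(ii) requires a construction of primitive vectors on fewer qudits.

### 4.1 Removing a qudit

Fix a null line $\ell=\langle e\rangle$ in $W$. For $f\in H_{n+1}(W)$ and $z\in\ell$, put
$$f[z]=\iota_\ell^*\big(f(\,\cdot\,,z)\big)\in H_n(W_\ell).$$
Part (a) of the following lemma is an elementary counterpart of Kudla's computation of Jacquet modules [9].

**Lemma 4.1.1.** Let $f\in H_{n+1}(W)$.

(a) Suppose that $f$ is fixed by $U_\ell$ and does not lie in the image of $\iota_\ell$. Then there is $\gamma\in\Gamma_{n+1}$ such that $z\mapsto(\gamma f)[z]$ is not constant on $\ell$.

(b) Suppose that $\iota_{\ell'}^*f=0$ for every null line $\ell'\ne\ell$ orthogonal to $\ell$. Then $f[z]-f[0]$ is primitive for all $z\in\ell$.

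*Proof:* (a) For $k\in\mathbb F^{n+1}$ define commuting unitary operators
$$(A_kf)(x)=f(x_1+k_1e,\dots,x_{n+1}+k_{n+1}e),\qquad(B_kf)(x)=\zeta^{\sum_ik_i\beta(x_i,e)}f(x).$$
Their common fixed space is the image of $\iota_\ell$. So $f$ has a nonzero component in the eigenspace of some nontrivial joint character.

The group $\Gamma_{n+1}$ normalises this family of operators. Let $A,B$ be the pair acting on the $i$-th argument. Then
$$\mathsf F_iB\mathsf F_i^{-1}=A,\qquad\mathsf F_iA\mathsf F_i^{-1}=B^{-1},\qquad\mathsf Q_i^{-1}A\mathsf Q_i=BA,\qquad\mathsf Q_i^{-1}B\mathsf Q_i=B .$$
Thus $\mathsf F_i$ and $\mathsf Q_i$ induce $SL_2(\mathbb F)$ on this pair. Using them we can make the character trivial on all the $B_k$. Using some $\mathsf M_g$ we can then make it $A_k\mapsto\zeta^{k_{n+1}}$.

We have found $\gamma$ for which $\gamma f$ has a nonzero component $h$ in this particular eigenspace. The function $h$ is supported on $(\ell^\perp)^{n+1}$.

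Each $E_w$ of Lemma 2.1.1(iii) fixes $\gamma f$ and commutes with the $A_k$ and $B_k$. It therefore fixes $h$. But on $(\ell^\perp)^{n+1}$ we have
$$h(E_wx)=\zeta^{\beta(x_{n+1},w)}h(x).$$
This holds for all $w\in\langle e,c\rangle^\perp$, so $x_{n+1}\in\langle e,c\rangle$ on the support of $h$.

The shift $\mathsf X_{n+1}$ commutes with the $A_k$ and $B_k$. Multiplying $\gamma$ by a power of it, we may assume that $h(\,\cdot\,,0)\ne0$. Regarding this as a function on $W_\ell^n$, the formula for the eigenprojection gives
$$\sum_{k\in\mathbb F}\zeta^{-k}(\gamma f)[ke]=p^{n+1}h(\,\cdot\,,0)\ne0 .$$
So $z\mapsto(\gamma f)[z]$ is not constant.

(b) A null line of $W_\ell$ has the form $X/\ell$, with $X$ a null plane. For $z\in X$ put $u(z)=\iota_X^*(f(\,\cdot\,,z))$.

Let $\ell'\ne\ell$ be a line in $X$. Since $\iota_{\ell'}^*f=0$, the function $u$ sums to zero over each coset of $\ell'$ in $X$. Adding these relations for the $p$ such cosets through a point $z_0$ gives
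$$p\,u(z_0)+\sum_{z\in X\setminus(z_0+\ell)}u(z)=0 .$$
So $u$ is constant on cosets of $\ell$. For $z\in\ell$ we get $\iota^*_{X/\ell}(f[z]-f[0])=u(z)-u(0)=0$. □

### 4.2 The occurrence criterion

**Theorem 4.2.1.** An irreducible family $\tau$ occurs at $n$ if and only if $n\ge\nu(\tau)$.

*Proof:* By Lemma 3.1.4 there is a least $n$ at which $\tau$ occurs, and $\tau$ occurs at every larger integer. By Proposition 3.2.2(ii), $n\ge\nu(\tau)$. If $n=0$ there is nothing more to prove.

Suppose $n\ge1$, and let $\tau$ be a representation of $O(V)$. We show that $-N$ is an eigenvalue of $\mathsf x$ on $(F\tau)(W)$, where $W=V\oplus\mathbb H$. This gives $\nu(\tau)\ge n$.

Assume instead that $N+\mathsf x$ is invertible there. Let $\ell$ be an axis of $\mathbb H$, so that $W_\ell=V$, and take $0\ne y\in\eta_n(\tau)$. For $v\in\tau(V)$, let $v_\ell\in(F\tau)(W)$ have component $v$ at $\ell$ and zero elsewhere. Put
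$$\psi(v)=J_y\big((N+\mathsf x)^{-1}v_\ell\big)\in H_n(W).$$
The map $\psi$ is equivariant for the stabiliser of $\ell$, so its values are fixed by $U_\ell$. By Lemma 3.2.1,
$$\iota_\ell^*\psi(v)=y(v),\qquad\iota_{\ell'}^*\psi(v)=0\quad(\ell'\ne\ell).\tag{2}$$

Fix $v_0\ne0$. If $\psi(v_0)=\iota_\ell h$, take $\ell'$ opposite to $\ell$. Lemma 3.1.1(ii) and (2) give $h=0$, contradicting $y(v_0)\ne0$. So $\psi(v_0)$ is not in the image of $\iota_\ell$.

By Lemma 4.1.1(a) there are $\gamma\in\Gamma_n$ and $z\in\ell$ such that the map
$$v\longmapsto(\gamma\psi(v))[z]-(\gamma\psi(v))[0]\in H_{n-1}(V)$$
is nonzero. The vanishing in (2) is preserved by $\gamma$, so the values are primitive by Lemma 4.1.1(b). The map is $O(V)$-equivariant by Lemma 2.1.1(i). Thus $\tau$ occurs at $n-1$, a contradiction. □

### 4.3 Levels along an edge

**Proposition 4.3.1.** Let $\tau\to\sigma$ be an edge, and let $n\ge0$. Then
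$$\nu(\sigma)\le n+1\quad\Longleftrightarrow\quad\nu(\tau)\le n\ \text{ and }\ \lambda(\tau,\sigma)\ne-p^n .$$
Thus $\nu(\sigma)=\nu(\tau)+2$ if $\lambda(\tau,\sigma)=-p^{\nu(\tau)}$, and $\nu(\sigma)=\nu(\tau)+1$ otherwise.

*Proof:* Write $\lambda=\lambda(\tau,\sigma)$, and fix a copy of $\sigma$ in $(F\tau)(W)$. By Theorem 4.2.1 the statement is one about occurrence.

($\Leftarrow$) Take $0\ne y\in\eta_n(\tau)$. For a null line $\ell$ put
$$\epsilon_\ell=(p-1)^{-1}\sum_{z\in\ell\setminus\{0\}}\delta_z\in H_1(W).$$
For $f\in\sigma$ define
$$\Phi(f)=(N+\lambda)\sum_\ell\iota_\ell y(f_\ell)\otimes\epsilon_\ell\;-\;N\,J_y(f)\otimes\delta_0\ \in H_{n+1}(W).$$

Apply $\iota_{\ell'}^*$, and consider the terms of the sum.

- If $\ell$ is opposite to $\ell'$, the factor $\epsilon_\ell$ is killed.
- If $\ell\ne\ell'$ is orthogonal to $\ell'$, the first factor is killed, by Lemma 3.1.1(iii).
- The term $\ell=\ell'$ contributes $(N+\lambda)N\,y(f_{\ell'})\otimes\delta_0$.

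By Lemma 3.2.1, the final term of $\Phi(f)$ cancels this contribution. So $\Phi(f)$ is primitive.

The map $\Phi$ is $O(W)$-equivariant. It is nonzero, as one sees by taking the last argument in $\ell\setminus\{0\}$ for some $\ell$ with $f_\ell\ne0$. Hence $\sigma$ occurs at $n+1$.

($\Rightarrow$) Let $\Phi:\sigma\to K_{n+1}(W)$ be a nonzero equivariant map. Choose $\ell$ such that the component map $\sigma\to\tau(W_\ell)$ is nonzero, and let $b:\tau(W_\ell)\to\sigma$ be its adjoint. Put $\psi=\Phi b$.

The map $\psi$ is nonzero and equivariant for the stabiliser of $\ell$. Its values are fixed by $U_\ell$. They are primitive, and so orthogonal to the image of $\iota_\ell$. By Lemma 4.1.1(a), after replacing $\Phi$ by some $\gamma\Phi$, there is $v_0$ for which $z\mapsto\psi(v_0)[z]$ is not constant.

Primitivity at $\ell$ gives
$$\sum_{z\in\ell}\psi(v)[z]=0\quad\text{for all }v.\tag{3}$$
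We may arrange that $\psi(v_0)[0]\ne0$. If $\ell=\langle c\rangle$, compose $\Phi$ with a suitable power of $\mathsf X_{n+1}$. If $\ell\ne\langle c\rangle$, then $\psi(v_0)[z]$ takes a single value on $\ell\setminus\{0\}$, by Lemma 2.1.1(ii). In that case (3) and non-constancy force $\psi(v_0)[0]\ne0$.

Put $y(v)=\psi(v)[0]$. By (3),
$$y(v)=-p^{-1}\sum_{z\in\ell}\big(\psi(v)[z]-\psi(v)[0]\big),$$
which is primitive by Lemma 4.1.1(b). So $y$ is a nonzero element of $\eta_n(\tau)$, and $\nu(\tau)\le n$.

Finally, $\xi(f)=\Phi(f)(\,\cdot\,,0)$ defines an $O(W)$-map $\sigma\to H_n(W)$, and
$$\langle\xi(bv_0),\,\iota_\ell y(v_0)\rangle=\|y(v_0)\|^2\ne0 .$$
The first vector is $\sigma$-isotypic, and the second lies in the image of $J_y$ on $(F\tau)(W)$. So $J_y$ is nonzero on the $\sigma$-isotypic component of $(F\tau)(W)$. By Propositions 2.2.1 and 3.2.2(i), $N+\lambda\ne0$. □

## 5 Representation theory of the tensor powers

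### 5.1 General results

Let $\tau\in\operatorname{Irr}O(V)$, where $V$ is isometric to a reduction of $W$, and write $\dim W=\dim V+2a$. Define the *truncated standard module*
$$L_n(\tau,W)=\bigoplus_{\substack{\sigma\in\operatorname{Irr}O(W)\\ \nu(\sigma)\le n+a}}\sigma^{\oplus[(\Delta_a\tau)(W):\sigma]} .$$

**Theorem 5.1.1.** Let $p$ be any prime, $W$ any space and $n\ge1$. As a representation of $\Gamma_n\times O(W)$,
$$H_n(W)\ \cong\ \bigoplus_V\ \bigoplus_{\substack{\tau\in\operatorname{Irr}O(V)\\ \nu(\tau)\le n}}\eta_n(\tau)\otimes L_n(\tau,W),$$
where $V$ runs over the isometry classes of reductions of $W$, including $W$ itself. The $\eta_n(\tau)$ in this sum are nonzero, irreducible and pairwise non-isomorphic, and each $L_n(\tau,W)$ is nonzero.

For $W=W^{r,s}$ this is the decomposition of $U^{\otimes r}\otimes\bar U^{\otimes s}$ under the $n$-qudit Clifford group.

*Proof:* By (1), Proposition 3.1.3 and Theorem 4.2.1, the irreducible constituents of $H_n(W)$ are the $\eta_n(\tau)$ listed. The isotypic component of $\eta_n(\tau)$ is the image of
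$$\eta_n(\tau)\otimes(\Delta_a\tau)(W)\to H_n(W),\qquad y\otimes f\mapsto J_y(f).$$
This image is nonzero, since each $\iota_X$ is injective. As $\eta_n(\tau)$ is irreducible, Proposition 3.2.2(i) shows that the kernel is the tensor product of $\eta_n(\tau)$ with the kernel of $G_a$ on $(\Delta_a\tau)(W)$.

Decompose $F^a\tau$ one step at a time. It is a direct sum of irreducible families $\sigma_a$, each attached to a path of edges
$$\tau=\sigma_0\to\sigma_1\to\dots\to\sigma_a .$$
By Proposition 2.2.1, $G_a$ acts on such a summand as the scalar
$$\prod_{i=1}^a\big(p^n+p^{1-i}\lambda(\sigma_{i-1},\sigma_i)\big).$$

Apply Proposition 4.3.1 to the $i$-th edge, with $n+i-1$ in place of $n$. It says that $\nu(\sigma_i)\le n+i$ if and only if $\nu(\sigma_{i-1})\le n+i-1$ and the $i$-th factor above is nonzero. Since $\nu(\sigma_0)\le n$, the product is nonzero exactly when $\nu(\sigma_a)\le n+a$.

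This condition depends only on the end of the path. So $G_a$ is invertible on the $\sigma$-isotypic component of $F^a\tau$ if $\nu(\sigma)\le n+a$, and vanishes on it otherwise. Restricting to $\Delta_a\tau\subseteq F^a\tau$ completes the proof. □

**Corollary 5.1.2.** Let $n\ge1$.

(i) The commutant of $\Gamma_n$ on $H_n(W)$ is a product of full matrix algebras, of sizes $\dim L_n(\tau,W)$.

(ii) Let $\sigma\in\operatorname{Irr}O(W)$, and let $a(\sigma)$ be the largest $a$ such that $\sigma$ is a constituent of some $\Delta_a\tau$. Then $\sigma$ appears in $H_n(W)$ if and only if $n\ge\nu(\sigma)-a(\sigma)$.

*Proof:* Part (i) is immediate. For (ii), if $\sigma\subseteq\Delta_a\tau$ then $\nu(\tau)\le\nu(\sigma)-a$, by Proposition 4.3.1. So the condition $\nu(\tau)\le n$ in the theorem follows from $\nu(\sigma)\le n+a$. □

It remains to find the dimensions. For $g\in O(V)$, consider the poset of $g$-stable null subspaces of $V$, and let $\mu_g$ be its Möbius function. For $X$ in this poset, let $d(g,X)$ be the dimension of the fixed space of $g$ on $V_X$.

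**Theorem 5.1.3.** Let $\tau\in\operatorname{Irr}O(V)$ have character $\chi_\tau$, and let $n\ge\max(1,\nu(\tau))$. Then
$$\dim\eta_n(\tau)=\frac1{|O(V)|}\sum_{g\in O(V)}\overline{\chi_\tau(g)}\sum_{X=gX}\mu_g(0,X)\,p^{\,n\,d(g,X)} .$$

*Proof:* Work with virtual families, and put $D=\sum_{a\ge1}\Delta_a$. All sums are finite on each space. Let $I$ be the group of virtual families whose constituents all have level greater than $n$. By Proposition 4.3.1, $DI\subseteq I$.

The constituents discarded in forming $L_n(\tau,W)$ have level greater than $n$. So Theorem 5.1.1 gives $H_n\equiv(1+D)K_n$ modulo $I$. Hence
$$K_n\equiv\sum_{m\ge0}(-1)^mD^mH_n\pmod I .$$

Now $(D^mH_n)(V)$ is the sum of the spaces $H_n(V_{X_m})$ over all chains $0=X_0\subsetneq X_1\subsetneq\dots\subsetneq X_m$ of null subspaces. The trace of $g$ on it is the sum of $p^{n\,d(g,X_m)}$ over the $g$-stable chains. By Hall's theorem [15, Proposition 3.8.5], the alternating count of the $g$-stable chains ending at $X$ is $\mu_g(0,X)$.

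Take the multiplicity of $\tau$. It is unaffected by $I$, because $\nu(\tau)\le n$. □

Thus, once a constituent has appeared, its dimension is given by a single polynomial in $p^n$.

### 5.2 Low rank examples

**Five copies of $n$ qubits.** Let $p=2$ and $W=W^{5,0}$, so that $O(W)=S_5$. The stable decomposition is described in [12]. There are five null lines. Each has reduction $V\cong W^{0,3}$, with $O(V)=S_3$, and $V$ has no null lines.

The reflections are the transpositions, so $\omega$ is the sum of the contents of a partition. The functor $F$ inflates from $S_3$ to $S_4$ and then induces to $S_5$. Since $W\cong V\oplus\mathbb H$, Definition 2.2.2 and Proposition 4.3.1 give the following table.

| $\tau$ | $\nu(\tau)$ | $\sigma$ | $\lambda(\tau,\sigma)$ | $\nu(\sigma)$ |
|---|---|---|---|---|
| $(3)$ | 0 | $(5)$ | 4 | 1 |
| | | $(4,1)$ | −1 | 2 |
| $(2,1)$ | 1 | $(3,2)$ | 2 | 2 |
| | | $(2,2,1)$ | −2 | 3 |
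| $(1^3)$ | 2 | $(2,1^3)$ | 1 | 3 |
| | | $(1^5)$ | −4 | 4 |

The remaining representation $(3,1,1)$ lies in no $F\tau$. Its whole isotypic component is therefore primitive, and ordinary Schur–Weyl duality shows that its level is $2$.

For two qubits, Theorems 5.1.1 and 5.1.3 give:

| label | $(3)$ | $(2,1)$ | $(1^3)$ | $(5)$ | $(4,1)$ | $(3,2)$ | $(3,1,1)$ |
|---|---|---|---|---|---|---|---|
| dimension | 20 | 20 | 4 | 36 | 64 | 40 | 36 |
| multiplicity | 5 | 10 | 4 | 1 | 4 | 5 | 6 |

The total dimension is $1024=4^5$, as it must be. The multiplicity of $\eta_2(1^3)$ has dropped from its stable value $5$.

For $n=1,2,3,4$ the squares of the multiplicities sum to $51$, $219$, $269$, $270$. These agree with the count of basis elements of the commutant in [2].

**A balanced power.** Let $p=2$ and $W=W^{2,2}$. Here $c$ is null, and $O(W)$ is dihedral of order $8$. The proper reductions are $0$, $\mathbb H$ and $W^{1,1}$. Their irreducible representations have levels $0$; $1$ and $2$; and $1$, respectively.

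The representation of $O(W^{1,1})$ labels the adjoint representation of the Clifford group. Its standard module on $W$ is the permutation module on the four null lines other than $\langle c\rangle$. There $\mathsf x$ is the adjacency matrix of a $4$-cycle, with eigenvalues $2,0,0,-2$. The corresponding constituents have dimensions $1,2,1$ and levels $2,2,3$.

So the adjoint representation has multiplicity $3$ for one qubit, and $4$ for more. The other two linear characters of $O(W)$ have levels $1$ and $2$. The commutant has dimension $15$, $29$ and $30$ for $n=1$, $n=2$ and $n\ge3$, in agreement with the fourth moments in [17].

## 6 Discussion

The decomposition of every Clifford tensor power in prime local dimension is now expressed through the characters of the groups $O(V)$, much as Schur–Weyl duality is expressed through the characters of symmetric groups. The dependence on $n$ is completely explicit. Membership is decided by the inequality $n\ge\nu(\tau)$, and multiplicities by the inequality $\nu(\sigma)\le n+a$. Proposition 4.3.1 computes levels recursively, so Definition 2.2.2 need only be evaluated on representations that lie in no $F\tau$.

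We have not rewritten the levels in terms of Lusztig symbols. For odd $p$ and $c=0$, doing so would give a direct comparison with [8, 14].

Nor have we treated local dimensions that are not prime. Over $\mathbb Z/p^k\mathbb Z$, null submodules need not be free, and the three cases of Lemma 3.1.1 are no longer enough. It is natural to ask whether positivity of a first Gram operator still decides occurrence there.

## Appendix: Proof of Proposition 3.1.2

We follow the averaging argument of [13]. Let $E$ be any space and let $n\ge1$. For a null subspace $C$, write $1_C$ for the indicator function of $C^n$. We first show that every $\Gamma_n$-invariant $f\in H_n(E)$ is a linear combination of the $1_T$ with $T$ null and $T=T^\perp$.

Invariance under the $\mathsf Q_i$, $\mathsf Z_i$ and $\mathsf M_g$ has two consequences. The function $f$ is supported on tuples whose span is null, and its value depends only on this span. The space $\mathcal V$ of all such functions is spanned by the $1_C$. The orthogonal projection $\Pi$ onto $\mathcal V$ restricts a function to these tuples and averages it over $GL_n(\mathbb F)$.

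Put $\rho_C=|C|\,|E|^{-1/2}$. Then $\rho_C\le1$, with equality exactly when $C=C^\perp$. The function $\mathsf F_n1_C$ is $\rho_C$ times the indicator function of $C^{n-1}\times C^\perp$.

Consider a uniformly random $n$-tuple spanning a null subspace $B$. The probability that it lies in $C^{n-1}\times C^\perp$ is:

- $1$, if $B\subseteq C$;
- $\theta=(p-1)/(p^n-1)$, if $B+C$ is null of dimension $\dim C+1$;
- $0$, otherwise.

In the second case we use that the image of the tuple in $((B+C)/C)^n$ is a uniformly random nonzero vector. Therefore
$$\Pi\mathsf F_n1_C=\rho_C\Big(1_C+\theta\sum_{C'}(1_{C'}-1_C)\Big),$$
where $C'$ runs over the null subspaces containing $C$ with codimension one.

Thus $\Pi\mathsf F_n$ fixes $1_T$ when $T=T^\perp$. For every other $C$, it sends $1_C$ to $\alpha_C1_C$ plus terms belonging to larger subspaces, with $\alpha_C\le\rho_C<1$. It follows that $\prod_{C\ne C^\perp}(\Pi\mathsf F_n-\alpha_C)$ maps $\mathcal V$ into the span of the $1_T$. On an invariant $f$ this product acts as the nonzero scalar $\prod_{C\ne C^\perp}(1-\alpha_C)$. This proves the claim.

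Now take $E=W'\oplus\bar W$, so that $H_n(E)=\operatorname{Hom}(H_n(W),H_n(W'))$ as $\Gamma_n$-modules. Let $T=T^\perp$ be null. It is orthogonal to the marked vector of $E$, and so contains it.

The subspaces $X=T\cap W$ and $X'=T\cap W'$ are null. The projections of $T$ to $W$ and $W'$ are $X^\perp$ and $X'^\perp$. Hence $T$ induces an isometry $g:W_X\to W'_{X'}$, and $1_T$ is the matrix of $\iota_{X'}\,g\,\iota_X^*$. □
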